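\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GW}{{\mathrm{GW}}}

\title{Growth of the genus zero Gromov--Witten invariants\\
of the blown up plane via associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Itenberg, Kharlamov and Shustin on the
genus zero Gromov--Witten invariants of the plane blown up at $k$ points:
$\log\GW_{nD}=\lambda\,n\log n+O(n)$, where $\lambda=D\cdot c_1$. The proof
rests on the observation that an associativity relation, written for a divisor
orthogonal to the curve class, is a sum of non-negative terms.
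\end{abstract}

\section{Introduction}

This note concerns the rate at which the genus zero Gromov--Witten invariants
of a rational surface grow along the multiples of a homology class. This rate
bears on the convergence of the Gromov--Witten potential, and it is the
benchmark against which counts of real rational curves are measured, see
\cite{IKS1}.

Write $\PP^2_k$ for the blow-up of the complex projective plane at $k$ points,
$L$ for the class of a line, $E_1,\dots,E_k$ for the exceptional classes, and
$c_1=3L-E_1-\dots-E_k$. For $B\in H_2(\PP^2_k;\Z)$ put $m(B)=B\cdot c_1-1$, and
let $\GW_B$ be the genus zero invariant of class $B$ with $m(B)$ point
constraints (it is zero if $m(B)<0$). By deformation invariance we may, and
always do, take the blown up points to be generic.

For the plane itself, Di Francesco and Itzykson \cite{DI} deduced from
Kontsevich's recursion \cite{KM} that $\log\GW_{nL}=3n\log n+O(n)$. G\"ottsche
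and Pandharipande \cite{GP} found recursions for every $\PP^2_k$, but their
terms have both signs, which is an obstacle to lower bounds. Itenberg,
Kharlamov and Shustin turned to geometric constructions instead. They treated
the toric Del Pezzo surfaces tropically in \cite{IKS1}, and obtained the
following general result in \cite{IKS2}.

\begin{theorem}[Itenberg, Kharlamov, Shustin]\label{main}
Let $k\ge1$, let $D\in H_2(\PP^2_k;\Z)$ have $\GW_D\ne0$, and put
$\lambda=D\cdot c_1$. Suppose that $\lambda>2$, or that $\lambda=2$ and
$D^2>0$. Then
\[
\log\GW_{nD}=\lambda\,n\log n+O(n).
\]
\end{theorem}

In enumerative terms this reads as follows.

\begin{corollary}[\cite{IKS2}]\label{enum}
For $D$ as in Theorem \ref{main}, the number $N_{nD}$ of irreducible rational
curves of class $nD$ through $\lambda n-1$ generic points of $\PP^2_k$
satisfies $\log N_{nD}=\lambda\,n\log n+O(n)$.
\end{corollary}

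The only earlier proof of Theorem \ref{main} known to us is the original one.
For the lower bound it constructs many nodal curves on a ruled surface,
transplants them to $\PP^2_k$ by the symplectic neighborhood theorem, builds an
almost complex structure making them all holomorphic, and applies automatic
regularity. The case $\lambda=2$ requires a separate gluing argument, and the
upper bound a deformation argument from \cite{IKS1}.

Here all these constructions are replaced by one numerical inequality, Lemma
\ref{key}. One substitution in it gives the lower bound, for all
$\lambda\ge2$ at once. Another reduces the upper bound to the case of the
plane, for which we include the proof. From Gromov--Witten theory we quote only
the basic facts listed at the start of Section \ref{ineq}. They all appear in
\cite{GP}, on which the original proof also relies, and none of them concerns
growth. Section \ref{linear}, which is not needed for Theorem \ref{main}, shows
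that the same argument sharpens $O(n)$ to $\mu n+o(n)$.

\section{Splitting inequalities on the blown up plane}\label{ineq}

We use the following three facts, valid for every $k\ge0$.

\medskip\noindent
\textbf{(A) Positivity} (\cite{GP}, Section 4.1 and Lemma 4.3).
One has $\GW_B\ge0$ for all $B$. If $\GW_B\ne0$, then $B$ is the class of an
irreducible curve.

\medskip\noindent
\textbf{(B) Blowing up} (\cite{GP}, Lemma 3.3 and properties (P4), (P5) in
Theorem 3.6). One has $\GW_L=\GW_{E_i}=1$. If one more point is blown up, with
exceptional class $E$, then $\GW_B$ does not change, and $\GW_{B-E}=\GW_B$
provided that $m(B)\ge1$.

\medskip\noindent
\textbf{(C) Associativity} (\cite{KM}; \cite{GP}, Lemma 3.5).
For classes $C_1,C_2$ with non-zero invariants put
\[
w(C_1,C_2)=\binom{m(C_1)+m(C_2)}{m(C_1)}\,(C_1\cdot C_2)\,\GW_{C_1}\GW_{C_2}.
\]
If $m(B)\ge1$ and $A,H\in H_2(\PP^2_k;\R)$, then
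\begin{equation}\label{wdvv}
\bigl(H^2a^2-2(A\cdot H)\,ah+A^2h^2\bigr)\GW_B
=\sum_{C_1+C_2=B}w(C_1,C_2)\,\bigl(h_1h_2a_1a_2-h_1^2a_2^2\bigr).
\end{equation}
Here $a=A\cdot B$, $h=H\cdot B$, $a_j=A\cdot C_j$, $h_j=H\cdot C_j$, and the
sum runs over the finitely many ordered pairs of classes with non-zero
invariants. (This is the coefficient of the class $B$ in the WDVV equation for
the four divisors $H,H,A,A$.) On $\PP^2$, associativity takes the form of
Kontsevich's formula: for $d\ge2$,
\begin{equation}\label{kont}
\GW_{dL}=\sum_{\substack{i+j=d\\ i,j\ge1}}\GW_{iL}\GW_{jL}
\left[i^2j^2\binom{3d-4}{3i-2}-i^3j\binom{3d-4}{3i-1}\right].
\end{equation}

\begin{lemma}\label{key}
Let $B_1,B_2$ be classes with non-zero invariants, and let
$A\in H_2(\PP^2_k;\R)$ be orthogonal to $B=B_1+B_2$. Then
\[
-A^2\,\GW_B\ \ge\ (A\cdot B_1)^2\,w(B_1,B_2).
\]
\end{lemma}

\begin{proof}
Since $m(B)=m(B_1)+m(B_2)+1\ge1$, we may apply \eqref{wdvv}. Take $H=c_1$, so
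that $h>0$. As $a=0$, the left side is $A^2h^2\,\GW_B$. On the right side
$a_2=-a_1$, so the last factor equals $-a_1^2h_1h$. Interchanging $C_1$ and
$C_2$ preserves $w$ and $a_1^2$, so in the sum $h_1$ may be replaced by
$(h_1+h_2)/2=h/2$. Dividing by $-h^2$ we get
\begin{equation}\label{positive}
-A^2\,\GW_B=\frac12\sum_{C_1+C_2=B}(A\cdot C_1)^2\,w(C_1,C_2).
\end{equation}
A term with $C_1=C_2$ vanishes, because then $A\cdot C_1=\frac12A\cdot B=0$.
A term with $C_1\ne C_2$ is non-negative by (A), because distinct irreducible
curves intersect non-negatively. Now discard all the terms except those of
$(B_1,B_2)$ and $(B_2,B_1)$.
\end{proof}

Lemma \ref{key} says nothing about $w(B_1,B_2)$ when $B_1$ and $B_2$ are
proportional, which is the case we need for the lower bound. In part (b) below
we get around this by blowing up one point on each of the two curves.

\begin{lemma}\label{two}
{\rm(a)} If $B\cdot L>0$, then $\GW_{B+E_i}\ge(B\cdot E_i)\,\GW_B$ for every
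$i$.

\noindent{\rm(b)} If $\lambda_1=B_1\cdot c_1\ge2$ and
$\lambda_2=B_2\cdot c_1\ge2$, then
\[
2\,\GW_{B_1+B_2}\ \ge\
\binom{\lambda_1+\lambda_2-4}{\lambda_1-2}\,(B_1\cdot B_2)\,\GW_{B_1}\GW_{B_2}.
\]
\end{lemma}

\begin{proof}
By (A) we may assume that the invariants on the right sides are non-zero.

(a) Since $B\cdot L>0$, there is $t\in\R$ such that $A=E_i-tL$ is orthogonal to
$E_i+B$. Then $-A^2=1-t^2\le1$ and $A\cdot E_i=-1$. Also
$w(E_i,B)=(B\cdot E_i)\GW_B$, because $m(E_i)=0$ and $\GW_{E_i}=1$. Apply
Lemma \ref{key} to the pair $E_i,B$.

(b) Blow up two more points, with exceptional classes $E'$ and $E''$, and put
\[
B_1'=B_1-E',\qquad B_2'=B_2-E'',\qquad A=E'-E''.
\]
By (B), the classes $B_1'$, $B_2'$, $B_1'+B_2'$ have the same invariants as
$B_1$, $B_2$, $B_1+B_2$. Moreover,
\[
A\cdot B_1'=1,\quad A\cdot B_2'=-1,\quad -A^2=2,\quad
m(B_j')=\lambda_j-2,\quad B_1'\cdot B_2'=B_1\cdot B_2 .
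\]
Apply Lemma \ref{key} to the pair $B_1',B_2'$ on $\PP^2_{k+2}$.
\end{proof}

\begin{remark}
Both substitutions have close relatives. Part (a) isolates the same term of
\eqref{wdvv} as the recursion $R(i)$ of \cite{GP}, where $H=L$ and $A=E_i$. In
part (b), keeping all the terms of \eqref{positive} expresses $\GW_B$, for
$B=B_1+B_2$, as $2\,\GW_{B-2E'}$ plus a sum over the splittings of $B$. For
plane cubics this reads $12=2\cdot1+10$. It parallels Gathmann's formula
\cite{Ga} for two colliding point constraints, in which the second summand
counts curves with a prescribed tangent at a given point. Such sums over
splittings also arise as intersection numbers in the rational fibration method
of Caporaso and Harris \cite{CH}.
\end{remark}

\section{Proof of Theorem \ref{main} and Corollary \ref{enum}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Write $D=dL-d_1E_1-\dots-d_kE_k$. By (A), $D$ is the class of an irreducible
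curve. This curve is none of the $E_i$, since $\lambda\ge2$. Hence $d_i\ge0$
for all $i$, and $3d=\lambda+d_1+\dots+d_k>0$. The adjunction formula gives
$D^2\ge\lambda-2$, so $D^2\ge1$ under either hypothesis of the theorem.

\smallskip
\emph{Lower bound.} For $n\ge1$ put
\[
x_n=\frac{\GW_{nD}}{9\lambda^2\,(\lambda n-2)!}\,,
\]
so that $x_n\ge0$ and $x_1>0$. Let $n=i+j$ with $1\le i\le j\le2i$. Then
$9ij-2n^2=(2i-j)(2j-i)\ge0$, and Lemma \ref{two}(b) for the classes $iD$ and
$jD$ yields
\begin{equation}\label{super}
x_n\ \ge\ \frac{9\lambda^2\,ij\,D^2}{2(\lambda n-2)(\lambda n-3)}\;x_ix_j
\ \ge\ x_ix_j .
\end{equation}
For every $n\ge2$ we can take $i=\lfloor n/2\rfloor$ and
$j=\lceil n/2\rceil$. By induction $x_n\ge x_1^n$, and so
\begin{equation}\label{lower}
\GW_{nD}\ \ge\ x_1^n\,(\lambda n-2)!\,.
\end{equation}

\smallskip
\emph{Upper bound.} For the plane we use the comparison with Catalan numbers
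from \cite{DI} (see also \cite{Z}, Section 3.1). Put
$y_s=s^2\,\GW_{sL}/(3s-2)!$. Then $y_1=1$, and dropping the negative terms of
\eqref{kont} gives, for $s\ge2$,
\[
y_s\ \le\ \frac{s^2}{(3s-2)(3s-3)}\sum_{i+j=s}y_iy_j\ \le\ \sum_{i+j=s}y_iy_j .
\]
Thus $y_s$ is at most the Catalan number $\frac1s\binom{2s-2}{s-1}\le4^s$, and
$\GW_{sL}\le4^s(3s)!$.

Now pass from $nD$ to $ndL$ by adding exceptional classes one at a time, each
$E_i$ being added $nd_i$ times. Adding $E_i$ lowers the intersection number
with $E_i$ by one and preserves those with $L$ and with the other $E_j$. Hence
Lemma \ref{two}(a) gives
\[
\GW_{ndL}\ \ge\ (nd_1)!\cdots(nd_k)!\;\GW_{nD},
\]
the inequality obtained in \cite{IKS1} by deforming curves. By (B), the left
side is an invariant of $\PP^2$. Since $3nd=\lambda n+nd_1+\dots+nd_k$, the
multinomial theorem shows that
\begin{equation}\label{upper}
\GW_{nD}\ \le\ \frac{4^{nd}\,(3nd)!}{(nd_1)!\cdots(nd_k)!}
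\ \le\ 4^{nd}\,(k+1)^{3nd}\,(\lambda n)!\,.
\end{equation}

By Stirling's formula, the logarithms of the bounds \eqref{lower} and
\eqref{upper} are both equal to $\lambda\,n\log n+O(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{enum}]
By \cite{GP}, Theorem 4.1 and Lemma 4.3, if $m(B)>0$, $B\cdot L>0$ and
$B\cdot E_i\ge0$ for all $i$, then $\GW_B$ is the number of irreducible
rational curves of class $B$ through $m(B)$ generic points. As we saw above,
$B=nD$ meets these conditions. So $N_{nD}=\GW_{nD}$.
\end{proof}

\section{The linear term of the asymptotics}\label{linear}

For the plane much finer asymptotics are known, by work of Di Francesco and
Itzykson, Zinger, and Tian and Wei. An account is given in \cite{Z}, Section
2.1, where Zinger also suggests looking for such refinements on the blow-ups.
Inequality \eqref{super} provides the first one.

\begin{theorem}
For $D$ as in Theorem \ref{main} there is a real number $\mu$ such that
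\[
\log\GW_{nD}=\lambda\,n\log n+\mu\,n+o(n).
\]
\end{theorem}

\begin{proof}
We use the de Bruijn--Erd\H{o}s form of Fekete's lemma (\cite{BE}, Theorem 22;
a short proof is in \cite{FR}): if a real sequence satisfies
$u_{i+j}\ge u_i+u_j$ whenever $1\le i\le j\le2i$, then $u_n/n$ tends to
$\sigma=\sup_n u_n/n$. By \eqref{super} this applies to $u_n=\log x_n$, and
$\sigma$ is finite by \eqref{upper}. Stirling's formula now gives the claim
with $\mu=\sigma+\lambda\log\lambda-\lambda$.
\end{proof}

\end{document}
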